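\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\vec{1}}
\newcommand{\zero}{\vec{0}}
\newcommand{\Normalize}{\operatorname{Normalize}}

\title{Parallel $M$-Matrix Scaling Without Path Following}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of [Liu, Sidford, Tu 2026] that a $d \times d$ symmetric $M$-matrix can be scaled to unit row and column sums, to high accuracy, in near-linear time and poly-logarithmic depth. Their algorithm first makes the matrix diagonally dominant and then runs a two-phase interior point method. We replace both stages by one loop that starts from a constant vector, solves one Laplacian system per iteration, and squares its error every time. For condition number $\kappa$ and accuracy $\eps$, the number of solves drops from $O(\log^2(d\kappa) + \log\log(1/\eps))$ to $O(\log(d\kappa) + \log\log(1/\eps))$.
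\end{abstract}

\section{Introduction}

We study \emph{symmetric matrix scaling}: given a symmetric $A \in \R^{d \times d}$, find $x \in \R^d_{>0}$ such that every row of $XAX$ sums to $1$, where $X = \diag(x)$. We call $x \in \R^d_{>0}$ an \emph{$\eps$-approximate scaling} if $\norm{XAX\one - \one}_2 \leq \eps$. For nonnegative matrices, algorithms range from Sinkhorn's iteration~\cite{Sin64} to second-order methods~\cite{CMTV17,ALOW17}. For positive definite matrices an exact scaling always exists~\cite{MO68}, and the semidefinite case is general enough to express linear programming~\cite{KK92}.

This paper concerns \emph{symmetric $M$-matrices}, the positive definite matrices with no positive entry off the diagonal. Vladu~\cite{Vla25} scaled them with an interior point method (IPM) that takes $\tilde{O}(d^{1/3})$ iterations.\footnote{The notation $\tilde{O}(\cdot)$ suppresses powers of $\log d$. Inside asymptotic bounds, every logarithm is read as being at least $1$. ``With high probability'' means with probability $1 - 1/\poly(d)$.} Liu, Sidford, and Tu~\cite{LST26} then reduced the iteration count to a poly-logarithm, which gives near-linear time and poly-logarithmic depth. Their proof, the only one we know of, has two stages. It first reanalyzes an algorithm of \cite{AJSS19} to find a scaling under which $A$ is \emph{symmetric diagonally dominant (SDD)}. From that point it follows a central path, and finishes with a separate phase of Newton steps.

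This leads to the question we address: \emph{does near-optimal $M$-matrix scaling need either a diagonally dominant starting point or a central path?}

\paragraph{Our Results.}
We show that it needs neither. Write $\kappa \defeq \lambda_{\max}(A)/\lambda_{\min}(A)$, and let $\nnz(A)$ count the nonzero entries of $A$.

\begin{theorem}\label{thm:main}
For a symmetric $M$-matrix $A \in \R^{d\times d}$ and $\eps \in (0,1)$, an $\eps$-approximate scaling can be found with high probability in $\tilde{O}(\nnz(A) \cdot \Lambda)$ time and $\tilde{O}(\Lambda)$ parallel depth, where
\[
  \Lambda \defeq \Bigl(\log\kappa + \log\log\frac{1}{\eps}\Bigr)\log\frac{\kappa}{\eps}.
\]
\end{theorem}

This implies \cite[Theorem 1.1]{LST26}, which is the same statement with the larger quantity $\log^3\kappa \cdot \log(1/\eps)\log\log(1/\eps)$ in place of $\Lambda$. The only outside result in our proof is the parallel Laplacian solver of \cite{SZ23}, which \cite{LST26} also uses. Our contribution is the following reduction, which strengthens \cite[Theorem 1.2]{LST26} and needs no estimate of $\kappa$.

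\begin{theorem}[Informal; see Theorem~\ref{thm:reduction}]
Finding an $\eps$-approximate scaling of a symmetric $M$-matrix $A$ reduces deterministically to solving $O(\log(d\kappa) + \log\log(1/\eps))$ SDD systems, each with the nonzero pattern of $A$, to accuracy $\eps/\poly(d,\kappa)$.
\end{theorem}

\paragraph{Additional Related Work.}
Several of our ingredients have precedents, which we credit here and in Section~\ref{sec:overview}.

\paragraph*{\normalfont\itshape Reductions to Diagonally Dominant Systems.}
SDD systems can be solved in near-linear time~\cite{ST04}, and simultaneously in poly-logarithmic depth~\cite{PS14,SZ23}. Daitch and Spielman~\cite{DS08} used SDD solvers to make a symmetric $M$-matrix diagonally dominant, given a suitable factorization of it. The need for a factorization was removed in \cite{AJSS19}. Closest in spirit to our loop is the stationary distribution algorithm of \cite{CKPPSV16}. It too adds a diagonal to the currently scaled matrix to make it diagonally dominant, and then updates the scaling by a linear solve.

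\paragraph*{\normalfont\itshape Monotone Iterations and Hidden Convexity.}
It is classical to analyze Newton-like methods by entrywise comparison when the linear systems have nonnegative inverses~\cite[Chapter 13]{OR70}. For $d=1$ our update is the Newton--Schulz iteration for an inverse square root (see \cite{Hig08}). The change of variables that motivates it is known in the calculus of variations as \emph{hidden convexity} (see \cite{BF14}).

\paragraph{Preliminaries.}
For vectors $x, z, e, w$ we write $X, Z, E, W$ for the corresponding diagonal matrices. Quotients, powers, and inequalities of vectors are entrywise. A \emph{$Z$-matrix} is a matrix with no positive off-diagonal entry. A \emph{Laplacian} is a symmetric $Z$-matrix with zero row sums; it is SDD and positive semidefinite. We count operations on real numbers at unit cost. To measure the accuracy of a linear solve we adopt the definition of \cite{LST26},
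\[
  \A_\eta(H,v) \defeq \bigl\{u \in \R^d : \norm{u - H^{-1}v}_2 \leq \eta\norm{H^{-1}}_2\norm{v}_2\bigr\}.
\]

From now on $A$ is a symmetric $M$-matrix. We compare our iterates with one fixed exact scaling $x^*$, whose existence is due to Marshall and Olkin~\cite{MO68}.

\begin{fact}\label{fact:exists}
There is an $x^* \in \R^d_{>0}$ with $Ax^* = 1/x^*$. It satisfies $\lambda_{\min}(A)\norm{x^*}_2^2 \leq (x^*)^\top A x^* = d$.
\end{fact}
\begin{proof}
The function $f(x) \defeq \frac12 x^\top A x - \sum_i \ln x_i$ is at least $\sum_i (\frac12\lambda_{\min}(A)x_i^2 - \ln x_i)$, so it tends to infinity when any $x_i$ tends to $0$ or $\infty$. It therefore has a minimizer $x^* \in \R^d_{>0}$, at which $\nabla f(x^*) = Ax^* - 1/x^* = \zero$. Taking the inner product with $x^*$ gives the second claim.
\end{proof}

Our main tool is the discrete minimum principle.

\begin{lemma}\label{lem:min}
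Let $M$ be a $Z$-matrix and let $u_i$ be a smallest entry of $u \in \R^d$. Then $(Mu)_i \leq (M\one)_i\, u_i$. In particular, if $M\one > \zero$ and $Mu \geq \zero$, then $u \geq \zero$.
\end{lemma}
\begin{proof}
We have $(Mu)_i - (M\one)_i\, u_i = \sum_{j \neq i} M_{ij}(u_j - u_i) \leq 0$.
\end{proof}

\paragraph{AI Usage Disclosure.}
The proofs and text of this paper were produced by an AI model.

\section{Technical Overview}\label{sec:overview}

This section explains where our iteration comes from. The proofs in Section~\ref{sec:scaling} do not depend on it.

\paragraph{The Path-Following Approach.}
Let $e \defeq \one - XAX\one$ be the residual at $x$. A Newton step for the function $f$ of Fact~\ref{fact:exists} moves from $x$ to $X(\one + (I + XAX)^{-1}e)$. The insight of \cite{LST26} is that the row sums of $I + XAX$ govern this step. If they are at least a positive constant, then the system is SDD and its inverse has bounded $\ell_\infty$-norm. At a general $x$, however, these row sums can be negative. The initialization of \cite{LST26} makes them positive, and its central path keeps them so.

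\paragraph{Our Approach.}
We leave the point alone and change the matrix. Adding the residual to the diagonal gives
\[
  H \defeq I + XAX + E,
\]
whose row sums are exactly $2$ at \emph{every} $x$. Our step is $x \mapsto X(\one + h)$ with $h \defeq H^{-1}e$.

The matrix $H$ is itself a Hessian. In the variables $w = x^2$, the function $2f$ becomes $g(w) = \sum_{i,j}A_{ij}\sqrt{w_iw_j} - \sum_i \ln w_i$, which is convex because $A$ is a $Z$-matrix. One computes $W\nabla g(w) = -e$ and $W\nabla^2 g(w)W = H/2$. A Newton step for $g$ thus multiplies $x^2$ by $\one + 2h$, which agrees with our step to first order.

\paragraph{The Key Observation.}
When $d = 1$, our step maps the ratio $t = x/x^*$ to $t(3-t^2)/2$. We show that in every dimension the smallest ratio $t = \min_i x_i/x_i^*$ does at least this well, provided that no row sum of $XAX$ exceeds $1$. This follows from Lemma~\ref{lem:min} by comparing $\one + h$ with $tx^*/x$. So we need an \emph{upper} bound on the row sums where \cite{LST26} needs a lower bound, and an upper bound can be had by dividing $x$ by a scalar.

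\paragraph{Inexact Solves.}
In terms of the error $\Delta = 1 - t^2$, an exact step multiplies $1 - \Delta$ by at least $(1 + \Delta/2)^2 = 1 + \Delta + \Delta^2/4$. We give up the term $\Delta^2/4$ to pay for the solver's inaccuracy. The remaining factor $1+\Delta$ takes $\Delta$ to at most $\Delta^2$. This holds for all $\Delta < 1$, so one inequality covers both the early progress and the final quadratic convergence.

\section{A Single Loop for $M$-Matrix Scaling}\label{sec:scaling}

In Section~\ref{sec:step} we state the algorithm and show that each iteration squares the error. In Section~\ref{sec:count} we count the iterations and deduce Theorem~\ref{thm:main}.

\subsection{The Error-Squaring Iteration}\label{sec:step}

For $x \in \R^d_{>0}$ define
\[
  r(x) \defeq XAX\one, \qquad
  H(x) \defeq XAX + 2I - \diag(r(x)), \qquad
  N(x) \defeq d + \sum_{i,j}|A_{ij}|x_ix_j.
\]
The matrix $H(x)$ is a Laplacian plus $2I$. Hence it is an SDD $Z$-matrix with $H(x)\one = 2\cdot\one$ and $\norm{H(x)^{-1}}_2 = 1/2$. The number $N(x)$ serves only to set the accuracy of the solver.

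Call $x \in \R^d_{>0}$ \emph{normalized} if $\max_i r_i(x) = 1$. Since $\sum_i r_i(x) = x^\top Ax > 0$, every $x \in \R^d_{>0}$ has the normalized multiple $\Normalize(x) \defeq x/\sqrt{\max_i r_i(x)}$.

\begin{algorithm}[ht]
\caption{\textsc{Scale}$(A,\eps)$}\label{alg:scale}
\KwIn{A symmetric $M$-matrix $A$ and $\eps \in (0,1)$.}
\KwOut{An $\eps$-approximate scaling of $A$.}
$x \gets \Normalize(\one)$\;
\While{$\norm{\one - r(x)}_2 > \eps$}{
  Compute any $h' \in \A_\eta\bigl(H(x), \one - r(x)\bigr)$, where $\eta \defeq \eps/(18N(x)^4)$\;
  $x \gets \Normalize\bigl(X(\one + h')\bigr)$\;
}
\Return{$x$}\;
\end{algorithm}

We measure the error of $x$ by
\[
  \Delta(x) \defeq 1 - \min_i\,(x_i/x_i^*)^2.
\]
For the rest of this subsection, fix a normalized $x$, drop the argument from $H$, $N$, and $\Delta$, and set
\[
  B \defeq XAX, \qquad e \defeq \one - B\one, \qquad t \defeq \min_i x_i/x_i^*, \qquad y \defeq t\,x^*/x.
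\]
The definitions and the equation $Ax^* = 1/x^*$ give
\begin{equation}\label{eq:basic}
  e \geq \zero, \qquad H = B + I + E, \qquad t^2 = 1-\Delta, \qquad \zero < y \leq \one, \qquad By = t^2/y.
\end{equation}

We begin by showing that $x$ lies below $x^*$ and that $\Delta$ controls the residual.

\begin{lemma}\label{lem:below}
We have $y \geq t\one$, that is, $x \leq x^*$. Moreover, $0 \leq \Delta < 1$, $2 \leq N \leq 2d\kappa$, and $\norm{e}_2 \leq N\Delta$.
\end{lemma}
\begin{proof}
At a smallest entry $y_i$ of $y$, Lemma~\ref{lem:min} gives $t^2/y_i = (By)_i \leq (B\one)_i\,y_i \leq y_i$. So $y \geq t\one$. In particular $0 < t \leq 1$, and thus $0 \leq \Delta < 1$.

Some row of $B$ sums to $1$, so $N \geq 2$. By $x \leq x^*$, the sign pattern of $A$, and Fact~\ref{fact:exists},
\[
  N \leq N(x^*) = d + 2\sum_i A_{ii}(x_i^*)^2 - (x^*)^\top Ax^* \leq 2\lambda_{\max}(A)\norm{x^*}_2^2 \leq 2d\kappa.
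\]
Finally, $\sum_j B_{ij}y_iy_j = 1-\Delta$ by \eqref{eq:basic}, and $1 - \Delta \leq y_iy_j \leq 1$. Therefore
\[
  0 \leq e_i = \Delta + \sum_j B_{ij}(y_iy_j - 1) \leq \Delta\Bigl(1 + \sum_j |B_{ij}|\Bigr).
\]
Summing over $i$ gives $\norm{e}_2 \leq \norm{e}_1 \leq N\Delta$.
\end{proof}

The next lemma, which treats an exact step, is the core of the proof. Its bound on $r(Xz)$ is a one-sided analogue of the identity for the residual after a Newton step used in \cite{Vla25,LST26}.

\begin{lemma}\label{lem:exact}
Let $h \defeq H^{-1}e$ and $z \defeq \one + h$. Then $z \geq \one$, $r(Xz) \leq \one$, and $Xz \geq (1 + \Delta/2)\,t\,x^*$.
\end{lemma}
\begin{proof}
Since $Hh = e \geq \zero$, Lemma~\ref{lem:min} gives $h \geq \zero$. From $Hz = 2\cdot\one + e$ we get
\[
  Bz = Hz - z - Ez = \one - h - Eh \leq \one - h,
  \qquad\text{so}\qquad
  r(Xz) = ZBz \leq \one - h^2 \leq \one.
\]

By Lemma~\ref{lem:below} we have $(1 - y_i)(y_i - t^2) \geq 0$, which rearranges to $t^2/y_i + y_i \leq 1 + t^2 = 2 - \Delta$. Together with \eqref{eq:basic} this gives
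\[
  Hy = t^2/y + y + Ey \leq (2 - \Delta)\one + e = H\Bigl(z - \frac{\Delta}{2}\one\Bigr).
\]
Lemma~\ref{lem:min} now yields $z \geq y + \frac{\Delta}{2}\one \geq (1 + \Delta/2)\,y$. Multiplying by $X$ proves the last claim.
\end{proof}

We now account for the error of the solver and for the normalization.

\begin{lemma}\label{lem:square}
Suppose that $\norm{e}_2 > \eps$ and $h' \in \A_\eta(H,e)$ with $\eta = \eps/(18N^4)$. Then $z' \defeq \one + h'$ is positive, and $x' \defeq \Normalize(Xz')$ satisfies $\Delta(x') \leq \Delta^2$.
\end{lemma}
\begin{proof}
Let $z$ be as in Lemma~\ref{lem:exact} and put $\delta \defeq \Delta^2/(36N^2) < 1$. Since $\eps < \norm{e}_2 \leq N\Delta$, we have
\[
  \norm{z' - z}_\infty \leq \eta\norm{e}_2/2 \leq \delta
  \qquad\text{and}\qquad
  1 \leq z_i \leq 1 + \norm{e}_2/2 \leq N \quad\text{for all } i.
\]
Hence $z' \geq (1-\delta)z > \zero$ and $|z_i'z_j' - z_iz_j| \leq 2N\delta + \delta^2 \leq 3N\delta$. It follows that
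\[
  r_i(Xz') = r_i(Xz) + \sum_j B_{ij}(z_i'z_j' - z_iz_j) \leq 1 + 3N^2\delta.
\]
Thus $x' \geq c\,Xz$ for $c \defeq (1-\delta)/\sqrt{1 + 3N^2\delta}$, and $c^2 \geq 1 - 2\delta - 3N^2\delta \geq 1 - 4N^2\delta = 1 - \Delta^2/9$. By Lemma~\ref{lem:exact} and the bound $(1+\Delta/2)^2 \leq 9/4$,
\[
  1 - \Delta(x')
  \geq \Bigl(1 - \frac{\Delta^2}{9}\Bigr)\Bigl(1 + \frac{\Delta}{2}\Bigr)^2 t^2
  \geq \Bigl(\Bigl(1 + \frac{\Delta}{2}\Bigr)^2 - \frac{\Delta^2}{4}\Bigr)(1 - \Delta)
  = 1 - \Delta^2. \qedhere
\]
\end{proof}

\subsection{Bounding the Time and Depth}\label{sec:count}

\begin{theorem}\label{thm:reduction}
For every symmetric $M$-matrix $A \in \R^{d\times d}$ and $\eps \in (0,1)$, Algorithm~\ref{alg:scale} returns an $\eps$-approximate scaling after at most
\[
  K \defeq \Bigl\lceil \log_2\Bigl(d^{3/2}\kappa\,\ln\frac{2d\kappa}{\eps}\Bigr)\Bigr\rceil
  = O\Bigl(\log(d\kappa) + \log\log\frac1\eps\Bigr)
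\]
iterations. Each iteration solves one positive definite SDD system with $\nnz(A)$ nonzero entries to an accuracy $\eta \geq \eps/(288\,d^4\kappa^4)$. The initialization and the remainder of each iteration take $O(\nnz(A))$ time and $O(\log d)$ depth.
\end{theorem}
\begin{proof}
Let $x^{(k)}$ be the iterate after $k$ iterations. The square of every entry of $x^{(0)}$ is $1/\max_i (A\one)_i \geq 1/(\sqrt{d}\,\lambda_{\max}(A))$, while $(x_i^*)^2 \leq d/\lambda_{\min}(A)$ by Fact~\ref{fact:exists}. So $\Delta(x^{(0)}) \leq 1 - 1/(d^{3/2}\kappa)$. By Lemma~\ref{lem:square} and induction, every iterate is positive and normalized, and $\Delta(x^{(k)}) \leq \Delta(x^{(0)})^{2^k}$. Lemma~\ref{lem:below} then gives
\[
  \norm{\one - r(x^{(k)})}_2 \leq 2d\kappa \cdot \Delta(x^{(k)}) \leq 2d\kappa\exp\Bigl(-\frac{2^k}{d^{3/2}\kappa}\Bigr),
\]
which is at most $\eps$ for $k = K$. The bound on $\eta$ follows from $N(x) \leq 2d\kappa$. The matrix $H(x)$ has the nonzero pattern of $A$, and all other work consists of matrix--vector products, sums, maxima, and entrywise operations.
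\end{proof}

It remains to supply a solver. The next lemma is the Laplacian solver of \cite{SZ23} in our notation; the routine translation is in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:solver}
Given a normalized $x$, a vector $v \in \R^d$, and $\eta \in (0,1)$, a randomized procedure either returns a vector in $\A_\eta(H(x),v)$ or reports failure. It takes $\tilde{O}(\nnz(A)\log(N(x)/\eta))$ time and $\tilde{O}(\log(N(x)/\eta))$ depth, and it fails with probability at most $p = 1/\poly(d) \leq 1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:scale} with the procedure of Lemma~\ref{lem:solver}, repeating any call that fails. By Theorem~\ref{thm:reduction} at most $K$ successful calls are needed, so the expected number of failures is at most $Kp/(1-p) \leq 2Kp$. By Markov's inequality, with probability at least $1 - 2p$ there are at most $2K$ calls in total. In each of them $\log(N(x)/\eta) = O(\log(d\kappa/\eps))$, and $K\log(d\kappa/\eps) = \tilde{O}(\Lambda)$.
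\end{proof}

\appendix

\section{Omitted Proof}\label{app:omitted}

We derive Lemma~\ref{lem:solver} from the following result by the standard device of adding a ground vertex. Here $\norm{u}_L \defeq \sqrt{u^\top Lu}$, and $L^+$ is the pseudoinverse of $L$.

\begin{theorem}[{\cite[Theorem 1.1]{SZ23}}]\label{thm:sz}
Let $L \in \R^{n \times n}$ be the Laplacian of a connected graph, with $m$ nonzero entries. Given $b \in \R^n$ and $\xi \in (0,1/2)$, one can compute with high probability a vector $\tilde{u}$ with $\norm{\tilde{u} - L^+b}_L \leq \xi\norm{L^+b}_L$, using $O(m\log^3 n\log\log n\log(1/\xi))$ work and $O(\log^2 n\log\log n\log(1/\xi))$ depth.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
Write $H = H(x)$, $N = N(x)$, and $h = H^{-1}v$. Apply Theorem~\ref{thm:sz} with
\[
  L \defeq \begin{pmatrix} H & -2\cdot\one \\ -2\cdot\one^\top & 2d \end{pmatrix}, \qquad
  b \defeq \begin{pmatrix} v \\ -\one^\top v \end{pmatrix} = L\begin{pmatrix} h \\ 0\end{pmatrix}, \qquad
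  \xi \defeq \frac{\eta}{N}.
\]
The matrix $L$ is a Laplacian because $H\one = 2\cdot\one$, and its graph is connected through the last vertex. Shift the output by a constant vector so that it has the form $(u,0)$. Return $u$ if $\norm{Hu - v}_2 \leq \eta\norm{v}_2$. Report failure if this test fails or if the solver exceeds its work or depth bound. A returned vector lies in $\A_\eta(H,v)$, since $\norm{u-h}_2 \leq \norm{H^{-1}}_2\norm{Hu - v}_2$.

Constant shifts do not change $\norm{\cdot}_L$, so with high probability $\norm{u-h}_H \leq \xi\norm{h}_H$. The absolute row sums of $H$ are at most $2N$, so its eigenvalues lie in $[2,2N]$. On this event, therefore,
\[
  \norm{Hu - v}_2 \leq \sqrt{2N}\,\norm{u-h}_H \leq \sqrt{2N}\,\xi\norm{h}_H \leq \sqrt{N}\,\xi\norm{v}_2 \leq \eta\norm{v}_2,
\]
and the test is passed.
\end{proof}

\end{document}
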